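# A short proof of the hook fusion procedure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grime's hook fusion procedure expresses each diagonal matrix element of the symmetric group as the value of a product of Yang–Baxter factors, with one parameter for each principal hook of the Young diagram. We give a short proof that treats all standard tableaux at once. Regularity follows from one vanishing lemma and the factor theorem for polynomials in one variable. The value then follows from a telescoping identity. In a separate section, the same lemma extends the procedure to every outside decomposition of the diagram into ribbons.

## 1. Introduction

### The theorem

Let $\Lambda$ be a standard tableau of shape $\lambda\vdash n$. If the entry $p$ lies in row $i$ and column $j$, its *content* is $c_p=c_p(\Lambda)=j-i$. The boxes of a given content form a *diagonal*. The $k$-th *principal hook* consists of the boxes with $\min(i,j)=k$.

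Let $v_\Lambda$ be the vector labelled by $\Lambda$ in Young's orthonormal basis of the irreducible $S_n$-module $V_\lambda$. The *diagonal matrix element* is
$$F_\Lambda=\sum_{g\in S_n}(v_\Lambda,gv_\Lambda)\,g\in\mathbb CS_n .$$
Its coefficient at the identity is $1$. For variables $z_1,\dots,z_n$, put
$$u_p=z_p+c_p,\qquad f_{pq}=1-\frac{(p\,q)}{u_p-u_q},\qquad \Phi_\Lambda=\prod_{1\le p<q\le n}f_{pq}.$$
All products over pairs are taken in lexicographic order.

Let $\mathcal H_\Lambda\subseteq\mathbb C^n$ be the subspace on which $z_p=z_q$ whenever $p$ and $q$ lie in the same principal hook. A hook meets each diagonal at most once, so no denominator $u_p-u_q$ vanishes identically on $\mathcal H_\Lambda$.

**Theorem 1** (Grime [G1]). *For every standard tableau $\Lambda$, the restriction of $\Phi_\Lambda$ to $\mathcal H_\Lambda$ is regular at $z_1=\dots=z_n$, and its value there is $F_\Lambda$.*

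Regularity and divisibility of $\mathbb CS_n$-valued functions are meant coefficient by coefficient. Since $\Phi_\Lambda$ depends only on the differences $z_p-z_q$, it suffices to work at $z=0$.

### Previous work

The fusion procedure goes back to Jucys [J1] and Cherednik [C]. For complete proofs with rows or columns in place of hooks, see Nazarov [N] and Guizzi–Papi [GP].

The only proofs of Theorem 1 that I know are Grime's, in [G1], in the Hecke algebra version [G2], and in his thesis [G3]. The method is as follows.

1. Reduce to one special tableau. This reduction is written out in [G2].
2. Reorder the product and insert idempotents, so that every singular factor lies in a regular product of three factors.
3. Identify the value through divisibility properties. These require further reorderings, with a case analysis for columns and another for rows.

The simplest known proof of a related statement is due to Molev [M], whose method remains the standard one; see, for example, [JKLMZ]. He shows that the consecutive substitutions $z_1=0$, then $z_2=0$, and so on, turn $\Phi_\Lambda$ into $F_\Lambda$. This does not give Theorem 1. The iterated limit is not taken inside $\mathcal H_\Lambda$, and an iterated limit can exist at a point where a function is not regular. Already for $\lambda=(2,2)$, formula (7) below shows that $\Phi_\Lambda$ has a pole along $z_1=z_4$ in $\mathbb C^4$.

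### What is new

We prove Theorem 1 by induction on $n$, showing that regularity holds even when the last variable $z_n$ is left free. The apparent poles in $z_n$ are then simple and distinct, so it is enough to check that the numerator vanishes at each one separately. No ordering of the factors has to handle all singularities at once. The proof needs no special tableau, no inserted idempotents and no Young symmetrizers.

Because $z_n$ is free, the value can be computed along the $z_n$-axis. There we use an identity of Molev, which we reprove. The regularity already obtained replaces the hook-length computation in [M].

The proof occupies Sections 2–4 and assumes no fusion theorem. Section 5, which is not needed for Theorem 1, extends the result to ribbons.

## 2. Standard facts

Put $R_{pq}=(u_p-u_q)f_{pq}=u_p-u_q-(p\,q)$. For pairwise distinct indices,
$$R_{pq}R_{st}=R_{st}R_{pq},\qquad R_{pq}R_{pr}R_{qr}=R_{qr}R_{pr}R_{pq},\tag{1}$$
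$$R_{pq}R_{qp}=1-(u_p-u_q)^2.\tag{2}$$
These follow by expanding the products. For the second relation in (1), the Yang–Baxter equation, use that $x=(p\,q)$, $y=(p\,r)$, $w=(q\,r)$ satisfy $xy=yw=wx$ and $yx=wy=xw$.

The Jucys–Murphy elements are $X_k=\sum_{j<k}(j\,k)$. The element $X_n$ commutes with $S_{n-1}$. We use the following classical properties of Young's basis [J2, Mu], which are collected in [M, §2].

The elements $F_T$, for standard tableaux $T$ with $n$ boxes, are linearly independent, and
$$X_kF_T=F_TX_k=c_k(T)F_T\qquad(1\le k\le n).\tag{3}$$
If $U$ is a standard tableau with $n-1$ boxes, then
$$F_U=\sum_T a_TF_T\qquad\text{with all }a_T\ne0,\tag{4}$$
where $T$ runs over the standard tableaux obtained from $U$ by adding a box containing $n$. This is the branching rule $E_U=\sum_TE_T$ for the diagonal matrix units $E_T=(\dim V_{\operatorname{shape}T}/n!)\,F_T$. The contents $c_n(T)$ occurring in (4) are distinct, because a diagram has at most one addable box on each diagonal.

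## 3. A vanishing lemma

Let $N=\prod_{p<q}R_{pq}$, a polynomial in $u_1,\dots,u_n$. Thus $\Phi_\Lambda=N\big/\prod_{p<q}(u_p-u_q)$.

**Lemma 2.** *If $u_p=u_q=u_r\pm1$ for some $p<r<q$, then $N=0$.*

*Proof.* Let $N_{a,b}$ be the product of the $R_{ij}$ with $a\le i<j\le b$. Since factors with disjoint indices commute,
$$N_{a,b}=R_{a,a+1}\cdots R_{ab}\;N_{a+1,b}=N_{a,b-1}\;R_{ab}\cdots R_{b-1,b}.\tag{5}$$
Hence $N_{p,q}$ is a factor of $N$, and we may assume that $p=1$ and $q=n$.

For $1<a\le b$ we have
$$R_{1a}\cdots R_{1b}\;N_{a,b}=N_{a,b}\;R_{1b}\cdots R_{1a}.\tag{6}$$
To see this, move the initial factors $R_{a,a+1},\dots,R_{ab}$ of $N_{a,b}$ to the left, one at a time. By (1), moving $R_{aj}$ interchanges the adjacent factors $R_{1a}$ and $R_{1j}$. The left side of (6) becomes
$$R_{a,a+1}\cdots R_{ab}\;\,R_{1,a+1}\cdots R_{1b}\;R_{1a}\,N_{a+1,b}.$$
As $R_{1a}$ commutes with $N_{a+1,b}$, identity (6) follows by induction on $b-a$.

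By (5) and (6),
$$\begin{aligned}N&=(R_{12}\cdots R_{1,n-1})\,N_{2,n-1}\;R_{1n}\,(R_{2n}\cdots R_{n-1,n})\\&=N_{2,n-1}\,(R_{1,n-1}\cdots R_{12})\;R_{1n}\,(R_{2n}\cdots R_{n-1,n}).\end{aligned}$$
Now set $u_n=u_1$. Then $R_{1n}=-(1\,n)$, and moving this factor to the right turns each $R_{jn}$ into $R_{j1}$. By (2), the two brackets collapse from the middle:
$$N\big|_{u_n=u_1}=-N_{2,n-1}\,(1\,n)\prod_{1<j<n}\bigl(1-(u_1-u_j)^2\bigr).\tag{7}$$
The factor with $j=r$ is zero. ∎

The case $n=3$ is equivalent to the three-factor lemma used in [G1]. Identity (6) and the collapse in (7) are standard manipulations with $R$-matrices. Vanishing conditions of this form are called *wheel conditions* in the theory of Feigin–Odesskii algebras, where they are likewise used to find linear factors of specializations [FHHSY].

## 4. Proof of Theorem 1

For $n=1$ we have $\Phi_\Lambda=F_\Lambda=1$. Let $n>1$, let $U$ be $\Lambda$ with the entry $n$ removed, and assume the theorem for $U$. We show that $\Phi_\Lambda$ is regular at $0$, with value $F_\Lambda$, on the space
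$$\mathcal H_U\times\mathbb C\;\supseteq\;\mathcal H_\Lambda ,$$
on which $z_n$ is a free variable.

### Step 1: regularity

Let $\mathcal O$ be the integral domain of rational functions on $\mathcal H_U$ that are regular at $0$. By (5),
$$\Phi_\Lambda=\Phi_U\,f_{1n}\cdots f_{n-1,n}=\frac{P}{\prod_{p<n}(u_p-u_n)},\qquad P=\Phi_U\,R_{1n}\cdots R_{n-1,n}.\tag{8}$$
By the induction hypothesis, the coefficients of $P$ lie in $\mathcal O[z_n]$. The factors of the denominator that vanish at $0$ are the $z_p-z_n$ with $p<n$ and $c_p=c_n$.

Take such a $p$, lying in the box $(i,j)$. Then $n$ lies in the box $(i+k,j+k)$ for some $k\ge1$. Let $r$ be the entry in $(i,j+1)$ if $j\ge i$, and the entry in $(i+1,j)$ otherwise. Since $\Lambda$ is standard, $p<r<n$. Since $r$ is a neighbour of $p$ in the same principal hook, $u_p=u_r\pm1$ on $\mathcal H_U$.

By Lemma 2, $N$ vanishes at $z_n=z_p$. So does $P=N\big/\prod_{a<b<n}(u_a-u_b)$, because this denominator is a nonzero polynomial on $\mathcal H_U$ that does not involve $z_n$.

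The entries $p$ in question lie in different principal hooks, so the roots $z_p$ are distinct elements of $\mathcal O$. By the factor theorem, $P$ is divisible in $\mathcal O[z_n]$ by the product of the corresponding factors $z_p-z_n$. Cancelling this product in (8) shows that $\Phi_\Lambda$ is regular at $0$ on $\mathcal H_U\times\mathbb C$.

### Step 2: the value

By Step 1 we may compute the value along the $z_n$-axis. Set $u_p=c_p$ for $p<n$, and write $u=u_n$. By (8) and the induction hypothesis, $\Phi_\Lambda$ becomes
$$G(u)=F_U\,f_{1n}\cdots f_{n-1,n}.$$
We know that $G$ is regular at $u=c_n$, and we must show that $G(c_n)=F_\Lambda$.

We first derive Molev's identity (9). For $0\le k<n$ put
$$Y_k=\sum_{j\le k}(j\,n),\qquad A_k=F_U\,f_{n,n-1}\cdots f_{n,k+1}.$$
Thus $Y_0=0$, $Y_{n-1}=X_n$ and $A_{n-1}=F_U$. Let $1\le k<n$. The element $X_k$ commutes with $f_{nj}$ for $k<j<n$, so $A_kX_k=c_kA_k$ by (3). Also $(k\,n)Y_{k-1}=X_k(k\,n)$. Hence
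$$A_{k-1}(u-Y_{k-1})=A_kf_{nk}(u-Y_{k-1})=A_k\Bigl(u-Y_{k-1}-\frac{u-X_k}{u-c_k}\,(k\,n)\Bigr)=A_k(u-Y_k).$$
Chaining these equalities gives $uA_0=F_U(u-X_n)=(u-X_n)F_U$. Multiply on the right by $f_{1n}\cdots f_{n-1,n}$. Each product $f_{nk}f_{kn}$ is a scalar by (2), so
$$\rho(u)\,F_U=(u-X_n)\,G(u)\tag{9}$$
for some scalar rational function $\rho$.

The element $u-X_n$ is invertible over $\mathbb C(u)$. So (3), (4) and (9) give
$$G(u)=\sum_T\frac{a_T\,\rho(u)}{u-c_n(T)}\,F_T .$$
Since $G$ is regular at $c_n$, so is the coefficient of $F_\Lambda$ in this sum. This forces $\rho(c_n)=0$. For $T\ne\Lambda$ we have $c_n(T)\ne c_n$, so all the other terms vanish at $u=c_n$. Therefore $G(c_n)$ is a scalar multiple of $F_\Lambda$.

Finally, a nonempty product of distinct transpositions $(p\,n)$ moves $n$, whereas $F_U\in\mathbb CS_{n-1}$. So the coefficient of the identity in $G(u)$ equals that in $F_U$, namely $1$. The same coefficient in $F_\Lambda$ is $1$. Hence $G(c_n)=F_\Lambda$. ∎

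**Remark.** The proof uses only two properties of the partition of $\lambda$ into hooks:

- no block meets a diagonal twice;
- if $(i+1,j+1)\in\lambda$, then $(i,j)$ shares a block with $(i,j+1)$ or with $(i+1,j)$.

Both properties persist when the box containing $n$ is removed. The same proof therefore works for every partition of the boxes with these properties. In particular, it gives the row and column fusion procedures.

## 5. Extension to ribbons

Choose a direction $\varepsilon(c)\in\{\text{right},\text{up}\}$ for each $c\in\mathbb Z$. *Join* each box of content $c$ to its neighbour in direction $\varepsilon(c)$, if that neighbour lies in $\lambda$. The connected components are ribbons, and each meets a diagonal at most once.

These are the *outside decompositions* of Hamel and Goulden [HG], in the description of Chen, Yan and Yang [CYY]. Rows and columns arise from constant $\varepsilon$. Principal hooks arise from choosing "up" for $c<0$ and "right" for $c\ge0$.

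Let $\mathcal L_\varepsilon\subseteq\mathbb C^n$ be the subspace on which $z_p=z_q$ whenever the boxes of $p$ and $q$ are joined.

**Theorem 3.** *For every standard tableau $\Lambda$ and every $\varepsilon$, the restriction of $\Phi_\Lambda$ to $\mathcal L_\varepsilon$ is regular at $z_1=\dots=z_n$, and its value there is $F_\Lambda$.*

A ribbon fusion procedure was proposed and partly developed by Grime [G3, Ch. 5]. I know of no earlier proof of Theorem 3. I do not claim that its formulation coincides with his, and I do not treat his converse question of which decompositions produce poles.

*Proof.* Fix $k\in\mathbb Z$ and erase all joins between the diagonals $k$ and $k+1$. Call the resulting components *pieces*. The remaining joins define a subspace $\mathcal L\supseteq\mathcal L_\varepsilon$, with one coordinate $t_A$ for each piece $A$.

It suffices to prove that $\Phi_\Lambda$ is regular at $0$ on $\mathcal L$, for all $\varepsilon$ and $k$. Indeed, $\mathcal L$ does not depend on $\varepsilon(k)$, so the value at $0$ on $\mathcal L_\varepsilon$ is then unchanged when $\varepsilon(k)$ is switched. Finitely many switches (the "twists" of [CYY]) lead to the principal hooks, where the value is $F_\Lambda$ by Theorem 1.

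Call a pair $p<q$ *singular* if $c_p=c_q$. We must show that, on $\mathcal L$, the polynomial $N$ is divisible by the product $D$ of the forms $z_p-z_q$ over all singular pairs. For each singular pair $p<q$, of content $c$, choose an entry $r$ and a join as follows.

| Case | Position of $r$ | Chosen join |
|---|---|---|
| $c>k$, $\varepsilon(c)=\text{right}$ | just right of $p$ | $r$ with $p$ |
| $c>k$, $\varepsilon(c)=\text{up}$ | just above $q$ | $r$ with $q$ |
| $c\le k$, $\varepsilon(c-1)=\text{up}$ | just below $p$ | $r$ with $p$ |
| $c\le k$, $\varepsilon(c-1)=\text{right}$ | just left of $q$ | $r$ with $q$ |

In every case $r$ lies in the square with opposite corners $p$ and $q$, so $p<r<q$. The chosen join connects the diagonals $c$ and $c+1$ if $c>k$, and the diagonals $c-1$ and $c$ if $c\le k$. In particular, it has not been erased.

Fix two distinct pieces $A$ and $B$, and let $S$ be the set of singular pairs with one entry in each. Let $W\supseteq\mathcal L$ be the subspace defined by only the joins chosen for the pairs in $S$. These pairs have distinct contents, so at most one of these joins connects any two consecutive diagonals.

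The forms $z_p-z_q$ with $(p,q)\in S$ are nonzero on $W$, since they are nonzero on $\mathcal L$. No two of them are proportional on $W$. Otherwise two distinct components of the graph of joins defining $W$ would both meet the same two diagonals. That would require two joins between some pair of consecutive diagonals.

For $(p,q)\in S$, on the hyperplane $z_p=z_q$ of $W$ we have $u_p=u_q=u_r\pm1$. By Lemma 2, $N$ vanishes on this hyperplane. Hence $N|_W$ is divisible by $\prod_{(p,q)\in S}(z_p-z_q)$, and so $N|_{\mathcal L}$ is divisible by $(t_A-t_B)^{|S|}$.

As the unordered pair $\{A,B\}$ varies, these powers are pairwise coprime, and their product is $\pm D|_{\mathcal L}$. Thus $D$ divides $N$ on $\mathcal L$. ∎
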